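# A short local proof that K-homology classifies elliptic operators on cones and edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savin proved that stable homotopy classes of elliptic operators on a manifold with conical points or edges form its K-homology group. We prove all three of his classification theorems by one local argument. The argument does not assume Poincaré duality for smooth manifolds, computes no boundary map, and uses no Kasparov product. Its only index calculation is the existence of an operator of index one on $\mathbb R^k$.

## 1. The theorem and what is new

Let $Z$ be a compact metrizable space, with $C(Z)$ acting faithfully and unitally on a separable Hilbert space $H$. Write $\mathcal K$ for the compact operators. A *calculus over $Z$* is a pair of C\*-algebras $B\subset A\subset\mathcal B(H)$ with

$$C(Z)\subset B,\qquad \mathcal K\subset A,\qquad [B,C(Z)]=0,\qquad [A,C(Z)]\subset\mathcal K .$$

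An *elliptic operator* is a triple $(D,p,q)$, where $p,q\in M_n(B)$ are idempotents, $D\in qM_n(A)p$, and $D'D-p$ and $DD'-q$ are compact for some $D'\in pM_n(A)q$. The group $\operatorname{Ell}(B,A)$ consists of their homotopy classes, modulo addition of the trivial triples $(p,p,p)$.

The operator $D:\operatorname{Im}p\to\operatorname{Im}q$ is Fredholm and commutes with $C(Z)$ modulo compacts. Its phase is therefore a K-homology cycle, which gives a homomorphism

$$\chi:\operatorname{Ell}(B,A)\to K_0(Z).$$

Below, "ΨDO" means a classical pseudodifferential operator of order zero.

**Theorem** (Savin [S, Theorems 1–3]). *The map $\chi$ is an isomorphism in each of the following cases.*

**(a) Conical points.** *$M$ is a compact manifold with boundary $\Omega_1\sqcup\dots\sqcup\Omega_N$, and $Z$ is obtained by collapsing each $\Omega_i$ to a point $z_i$. Here $B=C(M)$, and $A$ is the closure of the algebra of cone ΨDOs.*

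**(b) Fibrations.** *$Y\to X$ is a fibre bundle of closed manifolds, and $Z=X$. Here $B$ is the closure $\mathcal F$ of the algebra of families of ΨDOs in the fibres, and $A$ is generated by $\mathcal F$ and the ΨDOs on $Y$.*

**(c) Edges.** *$M$ is a compact manifold with a fibre bundle $\partial M\to X$ and a collar $\partial M\times[0,2)_t$. The space $Z$ is obtained by collapsing the fibres of $\partial M\times[0,1]\to X\times[0,1]$. Here $B=C(M)$, and $A$ is generated by $B$, $\mathcal K$, the ΨDOs compactly supported in the interior, and the families $C_0([0,1),\mathcal F)$ on the collar.*

No connectedness or orientability is assumed. In [S] the groups are defined using the dense smooth subalgebras. Section 6 shows that this makes no difference, and discusses the convention at $t=0$ in (c).

### Earlier proofs

Nazaikinskii, Schulze and Sternin [NScS] computed the group for one conical point. Savin's proof applies the five lemma to a K-theory sequence and a K-homology sequence. It assumes Poincaré duality for smooth manifolds, with and without boundary [Kas]. It then computes the boundary maps on both sides, using indices of families, to see that they agree.

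Melrose and Rochon [MR] follow this scheme for fibred cusp operators, as do Nazaikinskii, Savin and Sternin [NSS] for stratified manifolds. For one singular point the sequences become short exact, but smooth duality is still assumed.

A second approach, due to Debord, Lescure and Rochon [DL1, DL2, L, DLR], proves a duality in KK-theory using deformation groupoids and Kasparov products. These later papers also contain generalizations that we do not treat.

### What is new

Our contribution is the proof, which rests on two observations.

1. The map $\chi$ is induced by a $C(Z)$-linear homomorphism of C\*-algebras. Bijectivity can therefore be checked on small open sets, and all comparison diagrams commute automatically.
2. On a small open set, singular or not, both sides have K-groups $(\mathbb Z,0)$. One operator of index one then forces the map to be bijective. Every neighbourhood of a cone point contains a smooth ball, so **this operator can be placed away from the singularity**.

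Thus no generator or index is ever computed at a cone point or an edge. The isomorphism for closed smooth manifolds is obtained along the way.

Several tools are borrowed. Roe and Siegel [RS] localize Paschke's dual algebra over open sets. Zenobi [Ze] compares mapping cones of pseudodifferential algebras with dual algebras, taking Poincaré duality as known. Lemma 1 is the standard description of Karoubi's relative K-group [Kar], also found in [S, Theorem 4]; we prove it in full. Lemma 4 is the usual Mayer–Vietoris induction from topology.

### Facts used

We use basic C\*-algebra K-theory, including Bott periodicity [Bl]. We use the standard descriptions of the symbol algebras, stated in (2) and (3) below. We also use two classical facts.

**(P) Paschke duality** ([P]; [HR, Chapters 5 and 8]). Let $F$ be compact and metrizable. Let $C(F)$ act unitally on a separable Hilbert space, with no nonzero function acting compactly. Let $Q(F)$ be the commutant of $C(F)$ in the Calkin algebra. Then $K_{j+1}(Q(F))\cong K_j(F)$. For $j=0$, the isomorphism sends an invertible matrix to the K-homology class of any lift.

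If $F$ is contractible, homotopy invariance of K-homology shows that $K_0(Q(F))=0$ and that the Fredholm index $K_1(Q(F))\to\mathbb Z$ is bijective. These statements involve neither manifolds nor ΨDOs. In [HR], dual algebras serve as the definition of K-homology.

**(I) Index one** [AS]. For a nonempty open $V\subset\mathbb R^k$, $k\ge1$, there is a matrix ΨDO $T$, with kernel compactly supported in $V\times V$, such that $1+T$ is elliptic of index one. Its symbol represents the Bott element.

## 2. Ell as a K-group

Put $\Sigma=A/\mathcal K$, and denote elements of $B$ and their images in $\Sigma$ by the same letters. The mapping cone

$$C=\operatorname{Con}(B\to\Sigma)=\{(b,s)\in B\oplus C_0([0,1),\Sigma):s(0)=b\}$$

is an extension of $B$ by $C_0((0,1),\Sigma)$. Hence

$$K_*(B)=0\quad\Longrightarrow\quad K_{j+1}(\Sigma)\xrightarrow{\ \cong\ }K_j(C).\tag{1}$$

**Lemma 1.** *There is an isomorphism $\operatorname{Ell}(B,A)\cong K_0(C)$, natural for possibly non-unital maps of pairs $(B\to\Sigma)$. Under it, $K_1(\Sigma)\to K_0(C)$ sends an invertible matrix to $(D,1,1)$, where $D$ is any lift.*

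*Proof.* Paths in $\Sigma$ lift to $A$, and two lifts of a symbol are joined by a segment. So we may replace $(D,p,q)$ by $(\sigma,p,q)$, where $\sigma:p\to q$ is an isomorphism of idempotents over $\Sigma$. Consider

$$P=\{(b,s,b')\in B\oplus C([0,1],\Sigma)\oplus B:\ s(0)=b,\ s(1)=b'\}.$$

An idempotent over $P$ has the form $e=(p,e_t,q)$. A *frame* for $e$ is a path of isomorphisms $v_t:e_0\to e_t$ with $v_0=e_0$. Frames exist, because any path of idempotents has the form $g_te_0g_t^{-1}$ with $g_0=1$. The same fact over $C([0,1],\Sigma)$ gives frames varying continuously along a homotopy of $e$. For two frames $v,w$, the path $v_1v_t^{-1}w_t$ joins $v_1$ to $w_1$. Thus $h(e)=(v_1,p,q)$ is well defined on homotopy classes, and it is additive.

To invert $h$, put $\alpha=\cos(\pi t/2)$, $\beta=\sin(\pi t/2)$, and

$$r(\sigma,p,q)=\left(p\oplus0,\ \begin{pmatrix}\alpha^2p&\alpha\beta\,\sigma^{-1}\\ \alpha\beta\,\sigma&\beta^2q\end{pmatrix},\ 0\oplus q\right).$$

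This idempotent has the frame $\left(\begin{smallmatrix}\alpha p&0\\ \beta\sigma&0\end{smallmatrix}\right)$. Rotating the target $0\oplus q$ to $q\oplus0$ shows that $hr=\mathrm{id}$.

Conversely, let $e$ have frame $v$. For $0\le\lambda\le1$, the idempotents

$$\begin{pmatrix}\alpha^2e_a&\alpha\beta\,v_av_b^{-1}\\ \alpha\beta\,v_bv_a^{-1}&\beta^2e_b\end{pmatrix},\qquad a=\lambda t,\quad b=1-\lambda+\lambda t,$$

form a path in $t$ from $p\oplus0$ to $0\oplus q$. At $\lambda=0$ this path is $rh(e)$. At $\lambda=1$ it is $e\oplus0$ conjugated by the scalar rotation through $\pi t/2$. Shrinking that angle to zero shows that $rh=\mathrm{id}$.

Trivial triples correspond to constant idempotents, which include the identity matrices. Hence $\operatorname{Ell}(B,A)=K_0(P)/K_0(B)$. This equals $K_0(C)$, because the constants split the extension $0\to C\to P\to B\to0$. All these constructions are natural.

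Finally, an invertible $u$ suspends to the loop $g_t(1\oplus0)g_t^{-1}$, where $g_t$ joins $1$ to $u\oplus u^{-1}$. The map $h$ sends this loop to $(u,1,1)$. ∎

## 3. From local to global

Define a second calculus over $Z$ on $H'=H\otimes\ell^2$. Let $B'$ consist of all operators commuting with $C(Z)$, and $A'$ of all operators commuting with it modulo compacts. Write $\Sigma'=Q(Z)$ and $C'$ for its symbol algebra and cone. Tensoring with a rank-one projection on $\ell^2$ embeds $(B,A)$ in $(B',A')$ and induces a $C(Z)$-linear homomorphism

$$\iota:C\to C'.$$

The embedding does not change the operator $D:\operatorname{Im}p\to\operatorname{Im}q$. So it preserves $\chi$ and the index.

The algebra $C(Z)$ acts centrally on $B,\Sigma,C$ and their primed versions. For such an algebra $R$ and an open $U\subset Z$, let $R_U$ be the ideal $\overline{C_0(U)R}$. An approximate unit of $C_0(U)$ shows that $C_U=\operatorname{Con}(B_U\to\Sigma_U)$, so (1) also applies over $U$.

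Call $U$ **good** if $\iota:C_U\to C'_U$ induces isomorphisms on $K_0$ and $K_1$.

**Lemma 2.** *We have $K_*(B'_U)=0$ for every $U$. If $Z$ is good, then $\chi$ is an isomorphism.*

*Proof.* The countable repetition $\mu(T)=T\oplus T\oplus\cdots$, defined using $\bigoplus\ell^2\cong\ell^2$, is a $C(Z)$-linear endomorphism of $B'$. It therefore preserves $B'_U$. The maps $\mu\oplus\mathrm{id}$ and $\mu$ are conjugate by a unitary commuting with $C(Z)$. So $\mu_*+\mathrm{id}=\mu_*$, and $K_*(B'_U)=0$.

By (1) and Lemma 1, $K_1(\Sigma')\to\operatorname{Ell}(B',A')$ is bijective. Its composite with $\chi$ is the isomorphism (P). Thus $\chi$ is bijective for $(B',A')$, and hence for $(B,A)$ when $Z$ is good. ∎

Call an open set $U$ a **cell** if it contains compact contractible sets $F_1\subset F_2\subset\cdots$, each the closure of its interior, such that every compact subset of $U$ lies in some $F_m$.

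Say that $U$ **carries index one** if the composite

$$K_0(C_U)\to K_0(C)=\operatorname{Ell}(B,A)\xrightarrow{\operatorname{ind}}\mathbb Z$$

is onto. This property passes to larger open sets. By Lemma 1, it holds if some elliptic operator $1+T$ of index one has the symbol of $T$ in $M_n(\Sigma_U)$.

**Lemma 3.** *A cell $U$ is good if it carries index one, $K_0(C_U)\cong\mathbb Z$, and $K_1(C_U)=0$.*

*Proof.* Let $p_m\in B'$ be the spectral projection of $F_m$. Since $F_m$ is the closure of its interior, $C(F_m)$ acts faithfully on $p_mH'$, and it does so with infinite multiplicity. Functions on $F_m$ extend to $Z$, so $p_m\Sigma'p_m=Q(F_m)$.

These corners lie in $\Sigma'_U$, because $p_m=fp_m$ for some $f\in C_c(U)$. Their union is dense, because $fx=p_mfxp_m$ whenever $x\in\Sigma'$ and $\operatorname{supp}f\subset F_m$. The inclusions between them preserve the index. By (P) and continuity of K-theory, $K_1(\Sigma'_U)\cong\mathbb Z$ and $K_0(\Sigma'_U)=0$. Then (1) and Lemma 2 give

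$$K_0(C'_U)\cong\mathbb Z,\qquad K_1(C'_U)=0.$$

By hypothesis, the composite

$$\mathbb Z\cong K_0(C_U)\xrightarrow{\ \iota_*\ }K_0(C'_U)\cong\mathbb Z\xrightarrow{\operatorname{ind}}\mathbb Z$$

is onto. So $\iota_*$ is multiplication by $\pm1$. ∎

In a manifold with a chosen atlas, a *box* is a product of open intervals that is relatively compact in one of the charts.

**Lemma 4.**

1. *If $U$, $V$ and $U\cap V$ are good, then so is $U\cup V$.*
2. *Let $W\subset Z$ be open, and let $\rho:W\to X$ be a continuous map to a manifold. If preimages of boxes are good, then preimages of all open sets are good.*

*Proof.* We have $C_{U\cup V}=C_U+C_V$ and $C_{U\cap V}=C_U\cap C_V$. Hence $C_{U\cup V}/C_V\cong C_U/C_{U\cap V}$, and likewise for $C'$. Two applications of the five lemma prove part 1.

Now consider a family of good sets closed under intersection. By part 1 and induction, finite unions of its members are good. By continuity of K-theory, so are arbitrary unions. Apply this first to the preimages of the boxes in one chart. Then apply it to the preimages of all open sets contained in some chart. This proves part 2. ∎

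## 4. Conical points: proof of (a)

A cone symbol is a compatible pair consisting of a principal symbol and a conormal symbol. When the principal symbol vanishes, the conormal symbol is a compact-valued function of a real parameter, vanishing at infinity. Thus the symbol calculus ([ES]; see [MN] for norm closures) gives an exact sequence

$$0\to\bigoplus_{i=1}^N C_0\big(\mathbb R,\mathcal K(L^2\Omega_i)\big)\to\Sigma\to C(S^*M)\to0.\tag{2}$$

A function $f\in C(Z)$ acts on the $i$-th summand by $f(z_i)$ and on the quotient by multiplication. ΨDOs compactly supported in the interior $M^\circ$ belong to $A$ and have their usual symbols.

**The smooth part.** Let $n=\dim M$. A box $U\subset M^\circ$ is a cell, and it carries index one by (I). Moreover,

$$C_U=\operatorname{Con}\big(C_0(U)\to C_0(S^*U)\big)\cong C_0(T^*U)\cong C_0(\mathbb R^{2n}).$$

By Bott periodicity and Lemma 3, $U$ is good. By Lemma 4, every open subset of $M^\circ$ is good.

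**A cone point.** Let $U\subset Z$ be the image of a collar $\Omega_i\times[0,1)$. It is a cell, exhausted by closed cones. It carries index one because it contains a box of $M^\circ$.

Any algebra of the form $C_0([0,1),R)$ is contractible. This applies to $B_U=C_0(\Omega_i\times[0,1))$, and to the quotient in the restriction of (2) to $U$:

$$0\to C_0(\mathbb R,\mathcal K)\to\Sigma_U\to C_0\big(S^*M|_{\Omega_i}\times[0,1)\big)\to0 .$$

Therefore

$$K_j(C_U)\cong K_{j+1}(\Sigma_U)\cong K_{j+1}(C_0(\mathbb R)),$$

which is $\mathbb Z$ for $j=0$ and zero for $j=1$. By Lemma 3, $U$ is good.

**Conclusion.** Add the $N$ cones to $M^\circ$ one at a time. Each overlap is an open subset of $M^\circ$, so $Z$ is good by Lemma 4. Lemma 2 proves (a). ∎

## 5. Fibrations and edges

### The symbol algebra

We recall the calculus of Savin and Sternin [SS, §2, Proposition 1, Theorem 3, Corollary 1]. Let $\Omega$ be the fibre and $k=\dim X$. Let $\Psi$ be the closure of the ΨDOs on $\Omega$, and $\mathbb D^k$ the closed unit ball. Use charts of $X$ over which the bundle is trivial. Over a box $V$, the calculus (b) has

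$$\begin{gathered}B_V=C_0(V,\Psi),\qquad \Sigma_V=C_0(V,\mathcal S_k),\\ \mathcal S_k=\{(a,\hat a)\in C(\mathbb D^k\times S^*\Omega)\oplus C(\partial\mathbb D^k,\Psi):\ a|_{\partial\mathbb D^k}=\operatorname{smbl}\hat a\}.\end{gathered}\tag{3}$$

Here $\hat a$ is the operator symbol. The principal symbol $a$ is written in the coordinates $(\xi,\eta/|\eta|)$, where $\xi$ and $\eta$ are the base and fibre covariables and $|\xi|^2+|\eta|^2=1$.

The algebra $\Psi$ maps to $\mathcal S_k$ as symbols independent of $\xi$. Together with the subalgebra $\mathcal O_k$ of ordinary symbols, it generates $\mathcal S_k$. A symbol $(0,\hat a)$ is quantized as a ΨDO on the base with operator-valued symbol $\hat a$.

Taking principal symbols gives an exact sequence

$$0\to\operatorname{Con}\big(\mathcal K\to C(\partial\mathbb D^k,\mathcal K)\big)\to\operatorname{Con}(\Psi\to\mathcal S_k)\to\operatorname{Con}\big(C(S^*\Omega)\to C(\mathbb D^k\times S^*\Omega)\big)\to0 .$$

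The ideal is $C_0(\mathbb R^k,\mathcal K)$. The quotient is the cone of a homotopy equivalence, so its K-theory vanishes. Hence

$$K_*\big(\operatorname{Con}(\Psi\to\mathcal S_k)\big)\cong K_*(C_0(\mathbb R^k)).\tag{4}$$

### Proof of (b)

For a box $V\subset X$, (3) and (4) give $K_*(C_V)\cong K_*(C_0(\mathbb R^{2k}))$.

Let $e$ be a smoothing rank-one projection on $L^2(\Omega)$. If $k\ge1$, take $T$ from (I). Then $T\otimes e$ has symbol $(0,\sigma(T)e)$, and $1+T\otimes e$ is elliptic of index one. If $k=0$, then $V$ is a point, and the idempotent $(e,0)\in C_V$ represents the zero operator $\operatorname{Im}e\to0$, which has index one.

In both cases $V$ carries index one, so it is good by Lemma 3. Lemmas 4 and 2 prove (b). ∎

Taking $Y=X$ recovers the classical isomorphism $K^0_c(T^*X)\cong K_0(X)$.

### Proof of (c)

Over $Z_{\rm reg}=Z\setminus(X\times[0,1])$ the calculus is the ordinary one. As in Section 4, all open subsets of $Z_{\rm reg}$ are good.

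Let $W\subset Z$ be the image of the collar, and let $\rho:W\to X$ be the projection. Since $Z=Z_{\rm reg}\cup W$, Lemmas 2 and 4 reduce the proof to showing that $U=\rho^{-1}(V)$ is good for every box $V\subset X$.

The set $U$ is the product of $V$ with an open cone over $\Omega$ that has a segment attached at its vertex. So $U$ is a cell. It carries index one because it contains a box of $Z_{\rm reg}$. The algebra $B_U=C_0(V\times\Omega\times[0,2))$ is contractible.

The symbol algebra is $\Sigma_U=C_0(V,E)$, where

$$E=\{s\in C_0([0,2),\mathcal S_{k+1}):\ s(0)\in\Psi,\ \ s(t)\in\mathcal O_{k+1}\text{ for }t\ge1\}.$$

To check this, let $U^+$ be the part of $U$ where $t>0$. Regard the open collar as part of the fibration $\partial M\times S^1\to X\times S^1$ and apply (3). Then $\Sigma_{U^+}$ is generated by $C_0(V\times(0,2),\mathcal O_{k+1})$ and $C_0(V\times(0,1),\Psi)$. It is therefore the ideal of $C_0(V,E)$ given by $s(0)=0$. The algebra $\Sigma_U$ is the sum of this ideal and the families $C_0(V\times[0,1),\Psi)$, and a family lies in the ideal exactly when it vanishes at $t=0$. This gives the formula.

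Restriction to $t\ge1$ gives an exact sequence

$$0\to\operatorname{Con}(\Psi\to\mathcal S_{k+1})\to E\to C_0([1,2),\mathcal O_{k+1})\to0$$

with contractible quotient. By (1) and (4),

$$K_j(C_U)\cong K_{j+1}(\Sigma_U)\cong K_{j+1}(C_0(\mathbb R^{2k+1})).$$

This is $\mathbb Z$ for $j=0$ and zero for $j=1$. By Lemma 3, $U$ is good. ∎

## 6. Two remarks on the definitions

**Smooth algebras.** The smooth coefficient and symbol algebras are dense in $B$ and $\Sigma$ and are stable under holomorphic functional calculus. They give the same group $\operatorname{Ell}$, by the following standard argument.

Given $(x,a,b)\in M_n(\Sigma)\oplus M_n(B)^2$ near a symbol triple, let $p,q$ be the Riesz idempotents of $a,b$ for $\operatorname{Re}z>1/2$, and put $\sigma=qxp$. This retracts an open set onto the set of symbol triples. It takes smooth data to smooth triples, whose inverses

$$\sigma^{-1}=\big(\sigma^*\sigma+(1-p)^*(1-p)\big)^{-1}\sigma^*q$$

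are also smooth. Approximate points by smooth points, and paths by polygonal paths with smooth vertices, and then retract. This shows that the two sets of homotopy classes agree.

**The convention at $t=0$.** In [S, Remark 2], operators near the boundary are allowed to be either multiplication operators or, more generally, fibrewise families. We used the second convention in (c). With coefficients $B=C(M)$ this choice is forced, because the statement fails under the first.

To see this, let $M$ be a disc and $X$ a point, so that $Z$ is homotopy equivalent to $S^2$. Write $\varepsilon=\operatorname{rank}K_0-\operatorname{rank}K_1$. Since $Z$ is good, $\varepsilon(C)=2$.

The first convention replaces the quotient $\Psi$ of $\Sigma$ at $t=0$ by $C(S^1)$, and leaves the kernel unchanged. The extension $0\to\mathcal K\to\Psi\to C(S^1\sqcup S^1)\to0$ gives $\varepsilon(\Psi)=1$, whereas $\varepsilon(C(S^1))=0$. Thus $\varepsilon(C)=\varepsilon(B)-\varepsilon(\Sigma)$ rises to $3$. The resulting group $\operatorname{Ell}$ has rank at least $3$, while $K_0(Z)=\mathbb Z^2$.
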